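\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\D{\mathcal D}
\def\P{\mathcal P}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Affine representations, trees, and Conway polynomial]
{Affine Representations, Spanning Trees, and the Lowest Term of the
Alexander-Conway Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification:} 57K10, 57K14.}

\begin{abstract}
We give a short elementary proof of the theorem of Masbaum and Vaintrob
which expresses the lowest term of the Alexander-Conway polynomial of a
link through its first non-vanishing Milnor numbers by means of sums
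over spanning trees. A Seifert surface provides representations of the
link group by $2\times2$ matrices over $\Z[u]/(u^k)$. Computing the image
of a longitude in two ways identifies the leading part of a reduced
Alexander matrix with a matrix of Milnor numbers. The trees appear when
its determinant is expanded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be an oriented link in $S^3$ with $m$ components, and let
$$\nabla_L(z)=\sum_{i\ge0}c_i(L)z^i$$
be its Alexander-Conway polynomial. We are concerned with the way in
which the lowest term of $\nabla_L$ depends on the Milnor numbers of $L$.

By the work of Hosokawa~\cite{Hw}, Hartley~\cite{Ha} and Hoste~\cite{Ho},
$\nabla_L$ is divisible by $z^{m-1}$, and $c_{m-1}(L)$ is a determinant in
the linking numbers. Equivalently, it is the value at these numbers of
the Kirchhoff polynomial $\D_m$, which lists the spanning trees of the
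complete graph on $m$ vertices. If the Milnor numbers of length $\le n$
vanish, then $\nabla_L$ is divisible by $z^{n(m-1)}$, and $c_{n(m-1)}(L)$
is a determinant in the Milnor numbers of length $n+1$. This is due to
Traldi~\cite{Tr1,Tr2} and Levine~\cite{Le1,Le2}; see also
Cochran~\cite{Co}.

Masbaum and Vaintrob~\cite{MV2} found the corresponding tree formula. For
odd $n$ the coefficient $c_{n(m-1)}(L)$ is again a value of $\D_m$. For
even $n$ it is a value of $\P_m^2$, where $\P_m$ lists, with signs, the
spanning trees of the complete $3$-graph. The purpose of this paper is to
give a simple proof of their theorem for all $n$ and $m$, signs included.
\medskip

Two routes to this theorem have been available. The proof in~\cite{MV2}
uses the Kontsevich integral, its relation with Milnor numbers~\cite{HM},
identities for the Alexander-Conway weight system, and a recursion
for $\P_m^2$ established in~\cite{MV1}. The other route, described for
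$n\le2$ in~\cite{MV1,Ma}, applies a matrix-tree theorem to the
determinantal formula, and then most of the work lies in that formula.
Levine~\cite{Le2} obtains it as part of a factorization of the whole
polynomial $\nabla_L$. He opens $L$ to a string link and uses Stallings'
theorem, Fox calculus and the localized homology of an infinite cyclic
cover to get the formula up to sign. The exact formula comes from a
further comparison of this homology with relative Seifert pairings.
A related factorization is derived from the Gassner representation
in~\cite{KLW}.

Our proof also passes through the determinant, but it replaces all of
this topology by one computation in the group of $L$ itself. Put $u=t-1$.
The Alexander matrix of a Seifert surface reduces to an $m\times m$ matrix
$M$ over $\Z[[u]]$. If $M$ vanishes modulo $u^k$, then the link group acts
on $\Z[u]/(u^k)$ by affine maps. The longitudes act by translations, which
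can be read off either from $M$ or from the Milnor numbers. This
determines $M$ modulo $u^{k+1}$, and we can repeat the argument until the
first non-vanishing Milnor numbers are reached.

Apart from the definition and basic properties of Milnor numbers, the only
topological results we use are the Seifert matrix formula for $\nabla_L$
and van Kampen's theorem. The determinantal formula and both matrix-tree
theorems are proved along the way.
\medskip

Several ingredients are borrowed. The matrix $M$ is essentially that
of~\cite[Section~5]{Le2}. Tsukamoto and Yasuhara~\cite{TY} expressed its
Taylor coefficients as linking numbers of derived links, and Davis and
Park~\cite{DP} used Massey products to relate such linking numbers to
Milnor numbers of $3$-component links. Affine representations attached to
null vectors of an Alexander matrix go back to Burde~\cite{Bu} and
de~Rham~\cite{dR}, and Kodani and Nosaka~\cite{KN} have computed Milnor
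numbers with other unipotent representations. The Pfaffian matrix-tree
theorem is due to Masbaum and Vaintrob~\cite{MV1} and was reproved
in~\cite{HR,Ab}. Our proof of it is a variant of Abdesselam's
argument~\cite{Ab} with Grassmann variables (see also~\cite{CMSS}), in
which factoring the $2$-forms makes a cancellation argument unnecessary.
The step that we have not found in the literature is the Longitude
Lemma~\ref{long} and its inductive use.
\medskip

Section~\ref{sec:stat} contains the definitions and the statements. The
matrix $M$ is introduced in Section~\ref{sec:seif} and compared with the
Milnor numbers in Section~\ref{sec:long}. We deduce the determinantal
formula in Section~\ref{sec:det} and finish the proof in
Section~\ref{sec:trees}. Section~\ref{sec:even} is a complement: when $n$
and $m$ are both even, the same lemma gives the coefficient
$c_{n(m-1)+1}(L)$.

\section{Tree polynomials, Milnor numbers, and statement of results}
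\label{sec:stat}

The \emph{Kirchhoff polynomial} in the variables $x_{ij}=x_{ji}$, $i\ne j$,
is
$$\D_m=\sum_T\ \prod_{\{i,j\}\in T}x_{ij}~,$$
where $T$ runs over the trees with vertex set $\{1,\dots,m\}$.

Now let $y_{ijk}$ be totally antisymmetric in its indices. A set $T$ of
three-element subsets (\emph{triples}) of a finite set $U$ is a \emph{tree
on $U$} if its incidence graph is a tree. This graph has vertex set
$U\sqcup T$, and each triple is joined to its three elements. Let $m=2d+1$,
and let $T$ be a tree on $\{1,\dots,m\}$ with triples $\{i_p,j_p,k_p\}$,
$1\le p\le d$. The product of the $3$-cycles $\sigma_p=(i_p\,j_p\,k_p)$ is
an $m$-cycle $(s(1)\dots s(m))$. Let $\varepsilon(T)$ be the sign of the
permutation $s$, and put $y_T=\prod_p y_{i_pj_pk_p}$. The
\emph{Pfaffian-tree polynomial} of~\cite{MV1,MV2} is the sum over all such
trees
$$\P_m=\sum_T\varepsilon(T)\,y_T~.$$
(We shall see in Section~\ref{sec:trees} that its terms are well defined.)
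For even $m$ one puts $\P_m=0$.
\medskip

We recall Milnor's definition~\cite{Mi}. Let $L=L_1\cup\dots\cup L_m$,
$m\ge2$, let $G=\pi_1(S^3-L)$, and let $G=G_1\supset G_2\supset\cdots$ be
the lower central series. Choose a meridian $x_i\in G$ and a longitude
$\lambda_i\in G$ for each component. As in~\cite{Le2}, we frame $L$ so that
the total linking number $\lk(\lambda_i,L)$ is zero. Fix $n\ge1$. The
meridians generate the nilpotent group $G/G_{n+2}$, so $\lambda_i$ is equal
modulo $G_{n+2}$ to a word $w_i$ in $x_1,\dots,x_m$. Substituting $1+X_r$
for $x_r$, where the $X_r$ are non-commuting variables, gives the Magnus
expansion
\begin{equation}\label{magnus}
w_i\ \longmapsto\ 1+\sum_{p\ge1}\ \sum_{r_1,\dots,r_p}
\mu_{r_1\dots r_p i}\,X_{r_1}\cdots X_{r_p}~.
\end{equation}
The coefficients $\mu_{r_1\dots r_pi}$ with $p\le n+1$ are the \emph{Milnor
numbers of length $p+1$}. If those of length $\le n$ vanish, then those of
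length $n+1$ are invariants of $L$.

For $i\ne j$ we have $\mu_{ij}=\lk(L_i,L_j)$, whatever the framing. If all
these numbers vanish, $L$ is called \emph{algebraically split}. In that
case our framing is the usual zero framing, and the numbers $\mu_{ijk}$ are
totally antisymmetric~\cite{Mi}.

Define
\begin{equation}\label{ell}
\ell^{(p)}_{ij}=\sum_{r_1,\dots,r_{p-1}}\mu_{r_1\dots r_{p-1}ji}~,
\qquad
\mu^{(n)}_{ijk}=\frac1m\Bigl(\ell^{(n)}_{ij}+\ell^{(n)}_{jk}
+\ell^{(n)}_{ki}\Bigr)~,
\end{equation}
and let $\Lambda_p$ be the $m\times m$ matrix $(\ell^{(p)}_{ij})$. We shall
prove the following two theorems, which are the main results
of~\cite{MV2}.

\begin{theorem}\label{split}
If $L$ is algebraically split, then
$$c_{2m-2}(L)=\bigl(\P_m(\mu_{ijk})\bigr)^2~.$$
\end{theorem}

\begin{theorem}\label{general}
Suppose that all Milnor numbers of $L$ of length $\le n$ vanish. Then
$c_i(L)=0$ for $i<n(m-1)$, and
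$$
c_{n(m-1)}(L)=
\begin{cases}
\D_m(\ell^{(n)}_{ij}) & \text{for odd $n$,}\\[2pt]
\bigl(\P_m(\mu^{(n)}_{ijk})\bigr)^2 & \text{for even $n$.}
\end{cases}
$$
\end{theorem}

The arguments of $\D_m$ and $\P_m$ are linear combinations of the Milnor
numbers of length $n+1$, with coefficients independent of $L$. They have
the required symmetries by Corollary~\ref{det}. In~\cite{MV2} such linear
combinations are produced by a reduction procedure on tree diagrams; here
they are given by the closed formulas~\eqref{ell}.

\section{Alexander-Conway polynomial and the matrix $M$}
\label{sec:seif}

Let $R=\Z[[u]]$ and $t=1+u$. For an $m\times m$ matrix $B$, we write $B'$
for the matrix obtained by deleting the last row and column.

Let $F$ be a connected Seifert surface for $L$, of genus $g$. The group
$H_1(F)$ has a basis $a_1,\dots,a_{2g},L_1,\dots,L_{m-1}$, where
$a_1,\dots,a_{2g}$ is a symplectic system, and $L_1+\dots+L_m=0$ in
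$H_1(F)$. Denote by $a^\pm$ the push-offs of a cycle $a$ to the positive
and negative sides of $F$, and define an $R$-bilinear form on $H_1(F;R)$ by
$$\beta(a,h)=t\lk(a^+,h)-\lk(a^-,h)~.$$
The Seifert matrix formula~\cite[Chapter~8]{Li} states that
\begin{equation}\label{seifert}
\nabla_L(z)=t^{-(2g+m-1)/2}\det\beta~,\qquad
z=t^{-1/2}-t^{1/2}=-u+O(u^2)~,
\end{equation}
where the determinant is taken in a basis of $H_1(F)$. This is the
normalization for which $\nabla_{L_+}-\nabla_{L_-}=z\nabla_{L_0}$.

A boundary component has zero intersection number with every cycle $a$
in $F$, so the four numbers $\lk(a^\pm,L_i)$ and $\lk(L_i^\pm,a)$ coincide.
The matrix of $\beta$ on the generators $a_1,\dots,a_{2g},L_1,\dots,L_m$
therefore has the form
\begin{equation}\label{block}
\begin{pmatrix}A&uC\\ uC^\top&uK\end{pmatrix},\qquad A=tV-V^\top,
\end{equation}
with integer matrices $V$, $C$ and $K=K^\top$. Since $\det(V-V^\top)=1$,
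we have $\det A=1+O(u)$, and $A$ is invertible over $R$. Let
$$M=uK-u^2\,C^\top A^{-1}C$$
be the Schur complement of $A$ in~\eqref{block}. A bar will denote the
automorphism of $R$ which takes $t$ to $t^{-1}$, so that $\bar u=-u/t$.

\begin{lemma}\label{M}
The $m\times m$ matrix $M$ has the following properties.
\begin{itemize}
\item[(i)] $\nabla_L(z)=(1+O(u))\det M'$.
\item[(ii)] Each row and each column of $M$ has sum zero.
\item[(iii)] $M^\top=-t\overline M$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{seifert}, since $\det\beta=\det A\det M'$.
The relation $\sum L_i=0$ shows that $C$ and $K$ annihilate the vector
$(1,\dots,1)^\top$, which gives (ii). Finally $\bar A=-A^\top/t$, so that
$-t\overline M=uK-u^2C^\top(A^\top)^{-1}C=M^\top$.
\end{proof}

\section{A Longitude Lemma}\label{sec:long}

The next statement links $M$ to the Milnor numbers. Its hypothesis is a
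congruence modulo $u^k$, while its conclusion holds modulo $u^{k+1}$.

\begin{lemma}[{\bf Longitude Lemma}]\label{long}
Let $1\le k\le n+1$, and let $v\in\Z^m$ satisfy $Mv\equiv0\pmod{u^k}$. Then
there is a vector $b\in R^m$ with $b\equiv v\pmod u$ such that
$$Mv\equiv\sum_{p=1}^k u^p\Lambda_p\,b\pmod{u^{k+1}}~.$$
\end{lemma}

\begin{proof}
Let $h\in H_1(F;R)$ be the combination of $a_1,\dots,a_{2g},L_1,\dots,L_m$
with coefficients $(-uA^{-1}Cv,\ v)$. Then $h\equiv\sum v_jL_j\pmod u$, and
by~\eqref{block},
\begin{equation}\label{h}
\beta(a_s,h)=0~,\qquad u\lk(L_i^+,h)=\beta(L_i,h)=(Mv)_i
\end{equation}
for all $s$ and $i$. The hypothesis on $v$ thus gives
\begin{equation}\label{null}
t\lk(a^+,h)\equiv\lk(a^-,h)\pmod{u^k}\qquad\text{for all }a\in H_1(F)~.
\end{equation}

\emph{The representation.}
Take the base point outside $F$, and let $\xi$ be a loop which crosses $F$
once, from the negative to the positive side, so that $\lk(\xi,L)=1$. By
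van Kampen's theorem, $G$ is the quotient of
$\pi_1(S^3-F)*\langle\xi\rangle$ by the relations
$$\xi\,\alpha^+\xi^{-1}=\alpha^-,\qquad\alpha\in\pi_1(F)~,$$
where the push-offs are joined to the base point along the two halves
of $\xi$. Put
$$
\rho(\xi)=\begin{pmatrix}t&\sum_j v_j\lk(\xi,L_j)\\0&1\end{pmatrix},\qquad
\rho(\gamma)=\begin{pmatrix}1&\lk(\gamma,h)\\0&1\end{pmatrix}
$$
for $\gamma\in\pi_1(S^3-F)$. Conjugation by $\rho(\xi)$ multiplies the upper
right entry of $\rho(\gamma)$ by $t$. So by~\eqref{null} the relations hold
modulo $u^k$, and we obtain a homomorphism $\rho:G\to GL_2(R/u^kR)$. For
every $\gamma\in G$,
\begin{equation}\label{shape}
\rho(\gamma)=\begin{pmatrix}t^{\lk(\gamma,L)}&f(\gamma)\\0&1\end{pmatrix}
\quad\text{with}\quad f(\gamma)\equiv\sum_jv_j\lk(\gamma,L_j)\pmod u~,
\end{equation}
because this holds for the generators and is preserved by products and
inverses. We now compute $f(\lambda_i)\in R/u^kR$ in two ways.
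\smallskip

\emph{From the Seifert surface.}
With our framing, $\lambda_i$ is freely homotopic to the curve $L_i^+$,
which lies in $S^3-F$. Hence $f(\lambda_i)=t^e\lk(L_i^+,h)$ for some
integer $e$. By~\eqref{h}, $\lk(L_i^+,h)=(Mv)_i/u$. This is divisible by
$u^{k-1}$, so the factor $t^e$ has no effect modulo $u^k$, and
\begin{equation}\label{first}
f(\lambda_i)=(Mv)_i/u~.
\end{equation}

\emph{From the Magnus expansion.}
Let $J$ be the set of matrices
$\left(\begin{smallmatrix}u*&*\\0&0\end{smallmatrix}\right)$ over
$R/u^kR$. It is closed under sums and products, and $J^{k+1}=0$. We have
$\rho(G)\subset1+J$ by~\eqref{shape}, and hence $\rho(G_q)\subset1+J^q$ for
all $q$. As $k\le n+1$, it follows that $\rho$ kills $G_{n+2}$, so
$\rho(\lambda_i)=\rho(w_i)$.

Let $b_r\in R$ be a lift of $f(x_r)$. By~\eqref{shape},
$b_r\equiv v_r\pmod u$ and
$$\rho(x_r)=1+E_r~,\qquad E_r=\begin{pmatrix}u&b_r\\0&0\end{pmatrix}\in J~.$$
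Thus $\rho(w_i)$ is obtained by substituting $E_r$ for $X_r$
in~\eqref{magnus}. Since $E_{r_1}\cdots E_{r_p}=u^{p-1}E_{r_p}$, its upper
right entry is
\begin{equation}\label{second}
f(\lambda_i)=\sum_{p=1}^ku^{p-1}\sum_{r_1,\dots,r_p}
\mu_{r_1\dots r_pi}\,b_{r_p}=\sum_{p=1}^ku^{p-1}(\Lambda_pb)_i~.
\end{equation}
Equating~\eqref{first} with~\eqref{second} and multiplying by $u$ proves
the lemma.
\end{proof}

\section{The coefficient $c_{n(m-1)}$ as a determinant}\label{sec:det}

From now on we assume that the Milnor numbers of $L$ of length $\le n$
vanish. In particular $\Lambda_p=0$ for $p<n$.

\begin{proposition}\label{lead}
We have $M=u^n\Lambda_n+O(u^{n+1})$.
\end{proposition}

\begin{proof}
By its definition, $M$ is divisible by $u$. Suppose that it is divisible by
$u^k$, where $1\le k\le n$. Then the Longitude Lemma applies to every
$v\in\Z^m$ and gives $M\equiv u^k\Lambda_k\pmod{u^{k+1}}$. If $k<n$, this
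says that $M$ is divisible by $u^{k+1}$. If $k=n$, it is the assertion.
\end{proof}

Part (ii) of the next corollary is the formula of Traldi and Levine, in our
normalization of $\nabla_L$.

\begin{corollary}\label{det}
\
\begin{itemize}
\item[(i)] Each row and each column of $\Lambda_n$ has sum zero, and
$\Lambda_n^\top=(-1)^{n+1}\Lambda_n$.
\item[(ii)] We have $c_i(L)=0$ for $i<n(m-1)$, and
$$c_{n(m-1)}(L)=\det\bigl((-1)^n\Lambda_n'\bigr)~.$$
\end{itemize}
\end{corollary}

\begin{proof}
Insert Proposition~\ref{lead} into Lemma~\ref{M} and compare lowest terms,
using that both $\bar u$ and $z$ are of the form $-u+O(u^2)$.
\end{proof}

\section{Expanding the determinant over spanning trees}\label{sec:trees}

Let $e_1,\dots,e_{m-1}$ be the standard basis of $\Z^{m-1}$, and put
$e_m=0$. For both parities of $n$ we use the following elementary fact.

\begin{itemize}
\item[$(*)$] The vectors $e_i-e_j$, where $\{i,j\}$ runs over the edges of
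a graph on $\{1,\dots,m\}$, generate $\Z^{m-1}$ if the graph is connected.
Otherwise they generate a subgroup of rank less than $m-1$.
\end{itemize}

\subsection{The case of odd $n$.}
\

This is the classical proof of Kirchhoff's matrix-tree theorem. By
Corollary~\ref{det}(i),
$$-\Lambda_n'=\sum_{1\le i<j\le m}\ell^{(n)}_{ij}\,(e_i-e_j)(e_i-e_j)^\top.$$
The Cauchy--Binet formula gives
$$\det(-\Lambda_n')=\sum_T\det\bigl(e_i-e_j:\{i,j\}\in T\bigr)^2
\prod_{\{i,j\}\in T}\ell^{(n)}_{ij}~,$$
where $T$ runs over the graphs on $\{1,\dots,m\}$ with $m-1$ edges.
By~$(*)$, the squared determinant is $1$ if $T$ is a tree and $0$
otherwise. Together with Corollary~\ref{det}(ii), this proves
Theorem~\ref{general} for odd $n$.

\subsection{The case of even $n$.}
\

In the exterior algebra of $\Q^{m-1}$, put
$$[i_0\,i_1\dots i_r]=(e_{i_0}-e_{i_1})\wedge(e_{i_1}-e_{i_2})\wedge\dots
\wedge(e_{i_{r-1}}-e_{i_r})~.$$
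This expands to
$\sum_q(-1)^{r-q}\,e_{i_0}\wedge\dots\wedge\widehat{e_{i_q}}\wedge\dots
\wedge e_{i_r}$. So it is antisymmetric in the indices, and
$[1\,2\dots m]$ is equal to $\Omega=e_1\wedge\dots\wedge e_{m-1}$.
By antisymmetry, a cycle $\sigma=(i_0\dots i_r)$ of odd length determines
an element $[\sigma]=[i_0\dots i_r]$. These elements have even degree, so
they commute.

\begin{lemma}\label{cycle}
If the supports of the $3$-cycles $\sigma_1,\dots,\sigma_d$ are the $d$
triples of a tree on $U\subset\{1,\dots,m\}$, then $\sigma_1\cdots\sigma_d$
is a cycle with support $U$, and
$$[\sigma_1]\wedge\dots\wedge[\sigma_d]=[\sigma_1\cdots\sigma_d]~.$$
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. As in~\cite{MV1},
note that rotating the list $\sigma_1,\dots,\sigma_d$ conjugates the
product by an even permutation of $U$, and so does not affect either
assertion. We may therefore assume that $\sigma_d$ is a leaf: the other
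triples form a tree, which meets the support of $\sigma_d$ in a single
point $i$. Write $\sigma_d=(i\,j\,k)$ and, by induction,
$\sigma_1\cdots\sigma_{d-1}=(I\,i)$ for a sequence of indices $I$. Then
$(I\,i)(i\,j\,k)=(I\,i\,j\,k)$, and
$[I\,i]\wedge[i\,j\,k]=[I\,i\,j\,k]$ by the definition of the bracket.
\end{proof}

\begin{proposition}[Pfaffian matrix-tree theorem~\cite{MV1}]\label{pf}
Let $y_{ijk}$ be totally antisymmetric, and let $Y$ be the $m\times m$
matrix with entries $Y_{ij}=\sum_ky_{ijk}$. Then
$\det Y'=\bigl(\P_m(y_{ijk})\bigr)^2$.
\end{proposition}

\begin{proof}
If $m$ is even, then $Y'$ is skew-symmetric of odd size, and both sides
vanish. Let $m=2d+1$. Since
$[i\,j\,k]=e_i\wedge e_j+e_j\wedge e_k+e_k\wedge e_i$, we have
$$\sum_{i<j<m}Y_{ij}\,e_i\wedge e_j=\sum_{i<j<k\le m}y_{ijk}\,[i\,j\,k]~.$$
Raise both sides to the power $d$ and divide by $d!$. Each $[i\,j\,k]$ is
a product of two vectors and has square zero, so we get
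$$\Pf(Y')\,\Omega=\sum_Ty_T\,[\sigma_1]\wedge\dots\wedge[\sigma_d]~,$$
where $T$ runs over all sets of $d$ triples, and $y_T$ and the $\sigma_p$
are as in Section~\ref{sec:stat}. Each summand depends only on the set $T$.

The incidence graph of $T$ has $3d+1$ vertices and $3d$ edges. If it is not
a tree, it is disconnected, and the summand vanishes by~$(*)$, being a
multiple of the exterior product of $m-1$ dependent vectors. If it is a
tree, then by Lemma~\ref{cycle} the summand is
$y_T\,[s(1)\dots s(m)]=\varepsilon(T)\,y_T\,\Omega$. Thus
$\Pf(Y')=\P_m(y_{ijk})$, and it remains to take squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general} for even $n$]
By Corollary~\ref{det}(i), the numbers $\mu^{(n)}_{ijk}$ of~\eqref{ell} are
totally antisymmetric, and $\sum_k\mu^{(n)}_{ijk}=\ell^{(n)}_{ij}$. So
$y_{ijk}=\mu^{(n)}_{ijk}$ gives $Y=\Lambda_n$, and the theorem follows from
Corollary~\ref{det}(ii) and Proposition~\ref{pf}.
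\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
Take $n=2$ and $y_{ijk}=\mu_{ijk}$. Then
$Y_{ij}=\sum_k\mu_{kij}=\ell^{(2)}_{ji}$, that is, $Y=\Lambda_2^\top$, and
we conclude in the same way.
\end{proof}

\section{The next coefficient for even $n$ and $m$}\label{sec:even}

When $n$ and $m$ are even, Theorem~\ref{general} says that $c_{n(m-1)}(L)$
is zero. The next coefficient is known to be a polynomial of degree $m-2$
in the Milnor numbers of length $n+1$ and of degree one in those of length
$n+2$; see~\cite[Section~8]{MV2} and~\cite{Le2}. One more application of
the Longitude Lemma gives such a polynomial explicitly.

For $i<m$, let $v_i$ be $(-1)^{i-1}$ times the Pfaffian of the matrix
obtained from $\Lambda_n'$ by deleting the $i$th row and column. Put
$v_m=0$.

\begin{proposition}
If $n$ and $m$ are even, then for every choice of the words $w_i$,
$$c_{n(m-1)+1}(L)=-\sum_{i,j}\ell^{(n+1)}_{ij}\,v_iv_j~.$$
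\end{proposition}

\begin{proof}
Write $M=u^n\Lambda_n+u^{n+1}N+O(u^{n+2})$. The matrix $\Lambda_n'$ is
skew-symmetric of odd size. So its determinant is zero, and by Cayley's
classical identity its adjugate is $\adj\Lambda_n'=(v_iv_j)_{i,j<m}$.
Hence
$$\det M'=u^{n(m-1)+1}\bigl(v^\top Nv+O(u)\bigr)~.$$
The exponent is odd, so $c_{n(m-1)+1}(L)=-v^\top Nv$ by Lemma~\ref{M}(i).

From $\Lambda_n'\adj\Lambda_n'=0$ and Corollary~\ref{det}(i) we get
$\Lambda_nv=0$ and $v^\top\Lambda_n=0$. The Longitude Lemma therefore
applies to $v$ with $k=n+1$, and gives
$$u^{n+1}Nv\equiv u^n\Lambda_nb+u^{n+1}\Lambda_{n+1}v\pmod{u^{n+2}}~.$$
Multiplying on the left by $v^\top$, we find
$v^\top Nv=v^\top\Lambda_{n+1}v$.
\end{proof}

\begin{thebibliography}{CMSS}

\bibitem[Ab]{Ab} A.~Abdesselam, \emph{The Grassmann-Berezin calculus and
theorems of the matrix-tree type}, Adv. in Appl. Math. \textbf{33} (2004),
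51--70.

\bibitem[Bu]{Bu} G.~Burde, \emph{Darstellungen von Knotengruppen}, Math.
Ann. \textbf{173} (1967), 24--33.

\bibitem[CMSS]{CMSS} S.~Caracciolo, G.~Masbaum, A.~D.~Sokal and
A.~Sportiello, \emph{A randomized polynomial-time algorithm for the
Spanning Hypertree Problem on $3$-uniform hypergraphs}, arXiv:0812.3593.

\bibitem[Co]{Co} T.~D.~Cochran, \emph{Concordance invariance of
coefficients of Conway's link polynomial}, Invent. Math. \textbf{82}
(1985), 527--541.

\bibitem[DP]{DP} C.~W.~Davis and J.~Park, \emph{Lifting Milnor invariants
for $3$-component links}, arXiv:2605.23086.

\bibitem[dR]{dR} G.~de~Rham, \emph{Introduction aux polyn\^omes d'un
n\oe ud}, Enseign. Math. (2) \textbf{13} (1967), 187--194.

\bibitem[HM]{HM} N.~Habegger and G.~Masbaum, \emph{The Kontsevich integral
and Milnor's invariants}, Topology \textbf{39} (2000), 1253--1289.

\bibitem[Ha]{Ha} R.~Hartley, \emph{The Conway potential function for
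links}, Comment. Math. Helv. \textbf{58} (1983), 365--378.

\bibitem[HR]{HR} S.~Hirschman and V.~Reiner, \emph{Note on the Pfaffian
matrix-tree theorem}, Graphs Combin. \textbf{20} (2004), 59--63.

\bibitem[Hs]{Hw} F.~Hosokawa, \emph{On $\nabla$-polynomials of links},
Osaka Math. J. \textbf{10} (1958), 273--282.

\bibitem[Ht]{Ho} J.~Hoste, \emph{The first coefficient of the Conway
polynomial}, Proc. Amer. Math. Soc. \textbf{95} (1985), 299--302.

\bibitem[KLW]{KLW} P.~Kirk, C.~Livingston and Z.~Wang, \emph{The Gassner
representation for string links}, arXiv:math/9806035.

\bibitem[KN]{KN} H.~Kodani and T.~Nosaka, \emph{Milnor invariants via
unipotent Magnus embeddings}, arXiv:1709.07335.

\bibitem[Le1]{Le1} J.~Levine, \emph{The Conway polynomial of an
algebraically split link}, Proceedings of Knots '96, World Scientific,
1997.

\bibitem[Le2]{Le2} J.~Levine, \emph{A factorization of the Conway
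polynomial}, Comment. Math. Helv. \textbf{74} (1999), 27--53;
arXiv:q-alg/9711007.

\bibitem[Li]{Li} W.~B.~R.~Lickorish, \emph{An introduction to knot theory},
Graduate Texts in Mathematics \textbf{175}, Springer, 1997.

\bibitem[Ma]{Ma} G.~Masbaum, \emph{Matrix-tree theorems and the
Alexander-Conway polynomial}, Geom. Topol. Monogr. \textbf{4} (2002),
201--214.

\bibitem[MV1]{MV1} G.~Masbaum and A.~Vaintrob, \emph{A new matrix-tree
theorem}, Int. Math. Res. Not. (2002), no.~27, 1397--1426;
arXiv:math/0109104.

\bibitem[MV2]{MV2} G.~Masbaum and A.~Vaintrob, \emph{Milnor numbers,
spanning trees, and the Alexander-Conway polynomial}, Adv. Math.
\textbf{180} (2003), 765--797; arXiv:math/0111102.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Isotopy of links}, Algebraic geometry and
topology (a symposium in honor of S.~Lefschetz), Princeton Univ. Press,
1957, 280--306.

\bibitem[Tr1]{Tr1} L.~Traldi, \emph{Milnor's invariants and the completions
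of link modules}, Trans. Amer. Math. Soc. \textbf{284} (1984), 401--424.

\bibitem[Tr2]{Tr2} L.~Traldi, \emph{Conway's potential function and its
Taylor series}, Kobe J. Math. \textbf{5} (1988), 233--263.

\bibitem[TY]{TY} T.~Tsukamoto and A.~Yasuhara, \emph{A factorization of the
Conway polynomial and covering linkage invariants}, arXiv:math/0405481.

\end{thebibliography}

\end{document}
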